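\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}
\usepackage{booktabs}

\title{Rational elliptic threefolds in every rank and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\O{\mathcal{O}}
\def\Pic{\operatorname{Pic}}
\def\chr{\operatorname{char}}
\def\none{\varnothing}
\newcommand{\QED}[1]{\quad (QED #1)\vspace{11pt}}
\renewcommand{\arraystretch}{1.2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

We call a morphism of normal projective varieties an elliptic fibration when its generic fibre $E$ is a regular curve of genus $1$, not necessarily smooth. The group $\Pic^0 E$ is the Mordell--Weil group, and the fibration is {\it extremal} when this group is finite.

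For rational elliptic surfaces, Miranda--Persson \cite{MP} found the extremal fibrations in characteristic $0$, Lang \cite{Lang} found them in positive characteristic, and Oguiso--Shioda \cite{OS} determined the Mordell--Weil groups of every rank. Prendergast-Smith \cite{PS} began the parallel classification in dimension $3$, for the fibrations $X \to \P^2$ obtained by blowing up the basepoints of a net of quadrics in $\P^3$. His main result lists eleven extremal nets in characteristic other than $2$ and $3$, together with one further example in characteristic $2$.

In this paper we remove the restrictions on the rank and on the characteristic, and we replace the assumption that $X$ comes from a net by an intrinsic condition. We also correct the earlier list, which is incomplete even over the complex numbers. The net
\[
\left< x(y-z),\ y(z-x),\ w^2 \right>
\]
is extremal in every characteristic, and is not equivalent to any net of \cite{PS}. The complete list is Table \ref{table_extremal}.

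Our results are these. Theorem \ref{thm_main} shows that, over any algebraically closed field, the nets defining elliptic fibrations correspond bijectively to pairs $(S,A)$. Here $S$ is a weak del Pezzo surface of degree $2$, and $A$ is one of the $36$ subsystems $A_7$ of its root system $E_7$, taken up to reflections in $(-2)$-curves. Theorem \ref{thm_families} divides these nets, according to their basepoints and reducible members, into exactly $135$ irreducible families, or $134$ in characteristic $2$. The families and their Mordell--Weil groups appear in Table \ref{table_all}. Theorem \ref{thm_forms} shows that there are exactly $18$ extremal nets in characteristic $2$, exactly $13$ in characteristic $3$, and exactly $12$ otherwise. By Theorem \ref{thm_torelli}, the threefold $X$ determines the net, and two such threefolds are isomorphic in codimension $1$ precisely when their surfaces $S$ are isomorphic. Finally, Theorem \ref{thm_intrinsic} treats any smooth threefold with an elliptic fibration $f: X \to \P^2$ such that $-K_X=f^*\O(2)$. If $f$ is flat then the Picard number is at most $9$, and every such threefold of Picard number $9$ comes from a net, up to isomorphism in codimension $1$. We do not classify the threefolds of smaller Picard number.

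Several ingredients are known, particularly in characteristic $0$. For general nets, the link with del Pezzo surfaces and with the $36$ even theta characteristics of a plane quartic is classical \cite{DO,GH}. Wall \cite{Wall1,Wall2} studied complex nets with singular discriminant by means of theta characteristics and singularity theory. In characteristic $0$ one can regard Theorem \ref{thm_main} as a lattice form of that theory. More recently, over the complex numbers, Hattori--Papazachariou--Zanardini \cite{HPZ} proved Lemma \ref{lemma_elliptic} and constructed $S$ for all the nets considered here. Lutz \cite{Lutz} proved that the root system of such a net is that of the singularities of its discriminant. For nondegenerate del Pezzo surfaces in characteristic $0$, results corresponding to Theorem \ref{thm_torelli}(b) are due to Abban--Cheltsov--Park--Shramov \cite{ACPS} and Kuznetsov--Prokhorov \cite{KP}. Du Val del Pezzo surfaces of Picard number $1$ in characteristics $2$ and $3$ were classified by Kawakami--Nagaoka \cite{KN}; we do not need their list. Our main tool, restriction of the Picard lattice to a curve of genus $1$, comes from the theory of anticanonical surfaces \cite{Looijenga,Harbourne}. The last section adapts the use of extremal rays in \cite{JP,KP}.

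\begin{table}[p]
\begin{center}
\begin{tabular}{rllllc}
\toprule
& {\bf Roots} & $\Pic^0 E$ & {\bf Type} & {\bf Standard form} & $\chr k$\\
\midrule
1 & $E_7$ & $0$ & $\{8\}$ & $z^2,\ w^2+xz,\ xw+y^2$ & any\\
2 & & & $\{8\}$ & $z^2,\ w^2+xz,\ xw+y^2+xz$ & $3$\\
3 & & & $\{8\}$ & $z^2,\ w^2+xz,\ xw+y^2+yz$ & $2$\\
4 & & & $\{8\}$ & $z^2,\ w^2+xz+yz,\ xw+y^2$ & $2$\\
\midrule
5 & $A_7$ & $\Z_2$ & $\{4,4\}$ & $zw,\ xz+yw,\ xy+z^2+w^2$ & any\\
6 & & & $\{8\}$ & $yz+w^2,\ xz+yw,\ xw-y^2+z^2$ & any\\
\midrule
7 & $D_6+A_1$ & $\Z_2$ & $\{4,4\}$ & $xy,\ z^2,\ (x+y)z+w^2$ & any\\
8 & & & $\{4,4\}$ & $xy,\ z^2,\ (x+y)z+w^2+zw$ & $2$\\
9 & & & $\{6,2\}$ & $yz,\ xz+w^2,\ xy+z^2$ & any\\
10 & & & $\{6,2\}$ & $yz,\ xz+w^2,\ xy+z^2+yw$ & $2$\\
\midrule
11 & $A_5+A_2$ & $\Z_3$ & $\{3,3,2\}$ & $xy,\ zw,\ (x+y)z+w^2$ & any\\
12 & & & $\{5,3\}$ & $yz,\ xw+z^2,\ xy+w^2$ & any\\
\midrule
13 & $2A_3+A_1$ & $\Z_4$ & $\{2,2,2,2\}$ & $xy,\ zw,\ (x+y)(z+w)$ & any\\
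14 & & & $\{3,3,2\}$ & $yz,\ x(z+w),\ xy+w^2$ & any\\
15 & & & $\{4,4\}$ & $xy,\ xz+w^2,\ yw+z^2$ & any\\
\midrule
16 & $D_4+3A_1$ & $\Z_2^2$ & $\{4,2,2\}$ & $x(y+z),\ yz,\ xz+w^2$ & any\\
17 & & & $\{2,2,2,2\}$ & $x(y-z),\ y(z-x),\ w^2$ & any\\
\midrule
18 & $7A_1$ & $\Z_2^3$ & $\{2,2,2,2\}$ & $x(y+z),\ y(z+x),\ xy+w^2$ & $2$\\
19 & & & $\{1,\ldots,1\}$ & $x(x+w),\ y(y+w),\ z(z+w)$ & $2$\\
\bottomrule
\end{tabular}
\caption{The extremal nets in all characteristics. Rows 2, 3, 4, 8, 10, 17 and 18 are additional to the twelve cases of \cite{PS}.}
\label{table_extremal}
\end{center}
\end{table}

\vspace{11pt}

{\bf Notation and conventions:} The ground field $k$ is algebraically closed, of any characteristic. We write $\Z_n$ for $\Z/n\Z$, and $x,y,z,w$ for coordinates on $\P^3$. Nets of quadrics are {\it equivalent} if they differ by a projective transformation.

A net $N$ is a $3$-dimensional space of sections of a line bundle. It defines a rational map to the plane $\P^2$ of pencils in $N$. The dual plane, which parametrises members of $N$, is denoted $|N|$. The {\it generic curve} of $N$ is the base scheme of the generic pencil, a scheme over $K=k(\P^2)$. We call $N$ {\it elliptic} if its rational map is birational to an elliptic fibration.

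A finite scheme is {\it curvilinear} if its tangent spaces have dimension at most $1$. To blow up such a scheme will mean to blow up its points and their infinitely near points one at a time. The {\it type} of a net with finite base scheme is the list of the lengths of that scheme at its points.

Root lattices are negative definite. For a root system $R$, the lattice it spans is $\Z R$ and its Weyl group is $W(R)$.

\section{Preliminaries}

In this section we identify the elliptic nets of quadrics, and encode each one by a curve of genus $1$ and a homomorphism from the lattice $E_7$. The first lemma says that Assumption 1 of \cite{PS} loses nothing, in any characteristic.

\begin{lemma} \label{lemma_elliptic}
A net of quadrics is elliptic if and only if its base scheme $B$ is finite and curvilinear. In that case its generic curve $E$ is regular of genus $1$, and is smooth at the basepoints.
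\end{lemma}

{\bf Proof:} Away from $B$, the scheme $E$ is the generic fibre of $\P^3 \setminus B \to \P^2$, so it is regular there. If $B$ is finite and curvilinear, then $E$ is a complete intersection of two quadrics whose differentials are independent at each basepoint. So $E$ is regular of genus $1$.

Conversely, let the net be elliptic, and let $\tilde E$ be the generic fibre of the fibration. There is no fixed plane, since otherwise the rational map would be a linear projection. Hence $E$ is a complete intersection curve, with $\omega_E=\O_E$ and $H^0(\O_E)=K$, and $\nu: \tilde E \to E$ is the normalisation of one of its components. By duality, a nonzero section of $\omega_{\tilde E}$ gives a nonzero map $\nu_*\O_{\tilde E} \to \O_E$. Since $E$ has no embedded points, this map does not kill $1$, so it sends $1$ to a nonzero constant. Thus $\O_E \to \nu_*\O_{\tilde E}$ is a split injection with cokernel of finite length, and is therefore an isomorphism. It follows that $B$ is finite. The basepoints are $K$-rational points of a regular curve, so $E$ is smooth there and $B$ is curvilinear. \QED{Lemma \ref{lemma_elliptic}}

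Let $N$ be an elliptic net of quadrics. At most one member of $N$ is singular at any given basepoint. Blowing up $B$ gives a smooth threefold $X=X_N$ and a morphism $f: X \to \P^2$ with generic fibre $E$. If $h$ is the hyperplane class and $e_1,\ldots,e_8$ are the total exceptional classes, then
\[
F:=f^*\O(1)=2h-e_1-\cdots-e_8=-\tfrac12 K_X .
\]
The form $(D_1,D_2) \mapsto D_1D_2F$ on $\Pic X$ is diagonal, with $h^2=2$ and $e_i^2=-1$. The lattice $\Lambda=F^\perp/\Z F$ is isomorphic to $E_7$ \cite[Section 3]{PS}. Its roots are the $56$ classes $e_{ij}=e_i-e_j$ and the $70$ classes $h_I=h-\sum_{i \in I}e_i$ with $|I|=4$. The roots $e_{ij}$ form a subsystem $A^0$ of type $A_7$. The isometry group of $\Lambda$ is $W=W(E_7)$. It permutes the $36$ subsystems of type $A_7$ transitively, and the stabiliser of $A^0$ is $S_8 \times \{\pm 1\}$.

Call the base curve $C$ of a pencil in $N$ a {\it good fibre} if it is integral and smooth at the basepoints. The general fibre is good, because $E$ is connected and regular and has a smooth rational point. On a good fibre, $B$ is a divisor $p_1+\cdots+p_8 \in |\O_C(2)|$. We list the $p_i$ with repetitions and in any order, and number the $e_i$ accordingly. Restriction gives a homomorphism
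\[
\chi: \Lambda \to \Pic^0 C, \qquad h \mapsto \O_C(1), \quad e_i \mapsto p_i.
\]
Let $R_N$ be the set of roots in its kernel.

Now let $C$ be any integral projective curve of arithmetic genus $1$. Recall that $\Pic^0 C$ acts on $C$ by translations, which are transitive on the smooth locus and act trivially on $\Pic^0 C$. Also, $C$ has an automorphism acting as $-1$ on $\Pic^0 C$. A line bundle of degree $4$ embeds $C$ in $\P^3$ as a complete intersection of two quadrics.

\begin{lemma} \label{lemma_period}
(a) Every pair $(C,\chi)$, with $C$ integral of arithmetic genus $1$ and $\chi: \Lambda \to \Pic^0 C$ a homomorphism, comes from an elliptic net, unique up to equivalence. This net is unchanged if $\chi$ is composed with an element of $S_8 \times \{\pm 1\}$.

(b) We have $e_{ij} \in R_N$ if and only if $p_i=p_j$. We have $h_I \in R_N$ if and only if $\sum_{i \in I}p_i$ is the intersection of $B$ with a plane contained in a member of $N$. In particular $R_N$ does not depend on $C$.
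\end{lemma}

{\bf Proof:} Choose a smooth point $p_8 \in C$; any two choices differ by a translation. The points $p_i$ and the bundle $L=\O_C(1)$ are then forced by the equations $p_i-p_8=\chi(e_{i8})$ and $L-4p_8=\chi(h-4e_8)$. Since $F=0$ in $\Lambda$, we have $\sum p_i \in |2L|$. Embed $C$ by $L$. The quadrics containing the subscheme $\sum p_i$ form a net with exactly that base scheme. The group $S_8$ reorders the points, and $-1$ is induced by an automorphism of $C$. This proves (a).

The first claim of (b) is clear. Next, $\chi(h_I)=0$ if and only if a plane cuts $\sum_{i \in I}p_i$ on $C$. In that case a plane also cuts the complementary divisor. The sum of the two planes cuts $B$ on $C$, so it belongs to $N$. Conversely, each plane of a reducible member of $N$ cuts on $C$ a subdivisor of $B$ of degree $4$. \QED{Lemma \ref{lemma_period}}

The $S_8$-orbit of $R_N$ is the {\it configuration} of $N$. By (b), it records exactly the type of $N$ and the way in which the reducible members, including double planes, meet $B$.

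\section{The Mordell--Weil group}

In this section we attach a weak del Pezzo surface to an elliptic net, and use it to compute $\Pic^0 E$.

A {\it weak del Pezzo surface} is a smooth projective surface $S$ with $-K_S$ nef and big. We use the following facts, which hold in all characteristics \cite{Demazure}. The surface is rational, and $h^0(-K_S)=K_S^2+1$. If the degree $K_S^2$ is $2$, then $S$ is obtained from $\P^2$ by seven point blowups, and $|-K_S|$ is basepoint-free. The anticanonical morphism factors as $S \to \bar S \to \P^2$, where $S \to \bar S$ is a minimal resolution contracting the $(-2)$-curves and $\bar S \to \P^2$ is finite of degree $2$. The $(-2)$-curves are the simple roots of a subsystem $R_S$ of $K_S^\perp \cong E_7$. A general anticanonical curve is irreducible by Bertini's theorem, and is reduced because it has degree $1$ on a $(-1)$-curve.

We state the construction in the generality needed in Section \ref{section_intrinsic}.

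\begin{lemma} \label{lemma_projection}
Let $T$ be a smooth projective surface, and $\mathcal E$ a bundle of rank $2$ on $T$ with determinant $-K_T$. Let $N \subset H^0(\mathcal E)$ be a net of tautological divisors on $\P(\mathcal E)$. Suppose its base scheme $B$ is curvilinear of finite length $s$, and its generic curve $E$ is regular of genus $1$. Then $B$ embeds in $T$. On the surface $S$ obtained by blowing up its image, the sections $\sigma \wedge \tau$ with $\sigma,\tau \in N$ define a basepoint-free subsystem of $|-K_S|$. The member belonging to the generic pencil is isomorphic to $E$.
\end{lemma}

{\bf Proof:} The scheme $B$ is the projectivisation of the cokernel of $N \otimes \O_T \to \mathcal E$. Since $B$ contains no fibre of $\P(\mathcal E)$, this cokernel is locally cyclic. So $B$ maps isomorphically to the subscheme defined by its Fitting ideal, which is generated by the minors $\sigma \wedge \tau$. The same argument, applied to two sections, shows that the base curve of a pencil $\left<\sigma,\tau\right>$ maps isomorphically to $\{\sigma \wedge \tau=0\}$ whenever it contains no fibre. This applies to $E$.

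After the $s$ blowups, the ideal of $B$ becomes $\O(-\varepsilon_1-\cdots-\varepsilon_s)$, where the $\varepsilon_i$ are the total exceptional classes. So the minors give a free subsystem of $|-K_S|$. Its generic member contains no exceptional curve. It is therefore the proper transform of a regular curve, and is isomorphic to that curve. \QED{Lemma \ref{lemma_projection}}

Let $N$ be an elliptic net of quadrics. The blowup of $\P^3$ at $p_8$ is the bundle $\P(\O(1) \oplus \O(2))$ over the plane of lines through $p_8$, with tautological class $2h-e_8$. The lemma produces a weak del Pezzo surface $S$ of degree $2$, whose anticanonical system is the plane of pencils in $N$. The anticanonical morphism $S \to |N|$ sends a general line through $p_8$ to the member of $N$ containing it. For any good fibre $C$, the surface $S$ is obtained by embedding $C$ as a plane cubic by $\O_C(1)-p_8$ and blowing up $p_1+\cdots+p_7$.

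A {\it marking} of $S$ is an isometry $j:\Lambda \to K_S^\perp$. A sequence of blowups $S \to \P^2$, with line class $\ell$ and exceptional classes $\varepsilon_i$, defines a marking by its values on simple roots:
\begin{equation} \label{eq_marking}
j(e_{i,i+1})=\varepsilon_i-\varepsilon_{i+1} \quad (1 \leq i \leq 6), \qquad j(h_{1238})=\ell-\varepsilon_1-\varepsilon_2-\varepsilon_3 .
\end{equation}
We call these markings {\it geometric}. The surface attached to $N$ comes with a geometric marking, and by construction
\begin{equation} \label{eq_restrict}
j(\alpha)|_C=\chi(\alpha) \qquad (\alpha \in \Lambda).
\end{equation}
The same identity holds on the generic curve $E$.

\begin{theorem} \label{thm_mw}
For every elliptic net we have $j(R_N)=R_S$, and restriction induces an isomorphism $\Lambda/\Z R_N \cong \Pic^0 E$.
\end{theorem}

{\bf Proof:} The $(-2)$-curves are disjoint from $C$, so $R_S \subset j(R_N)$. Conversely let $\alpha \in K_S^\perp$ be a root which is trivial on $C$. The class $\alpha+K_S$ has no sections and has Euler characteristic $0$. If $-\alpha$ is not effective, it follows that $H^1(\alpha+K_S)=0$, so the section of $\alpha|_C$ extends to $S$. Thus $\alpha$ or $-\alpha$ is effective, and is then a sum of $(-2)$-curves.

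Let $I \subset S \times \P^2$ be the universal anticanonical curve. It is a $\P^1$-bundle over $S$, so $\Pic I=\Pic S \oplus \Z\,\O_{\P^2}(1)$. The map $\Pic I \to \Pic E$ is surjective, and its kernel is generated by the prime divisors lying over curves $\Gamma \subset \P^2$. These include the preimages of the $(-2)$-curves.

A curve of anticanonical degree $1$ on $S$ is a $(-1)$-curve. There are finitely many of these, and each lies in just one member of $|-K_S|$. So the general member parametrised by $\Gamma$ consists of one curve of degree $2$, with multiplicity $1$, together with some $(-2)$-curves. Hence the pullback of $\Gamma$ is the sum of one reduced prime divisor and a combination of preimages of $(-2)$-curves. The kernel is therefore generated by $\O_{\P^2}(1)$ and $R_S$, and $\Pic E=\Pic S/\Z R_S$. Taking classes of degree $0$ gives the result. \QED{Theorem \ref{thm_mw}}

In particular $\Z R_N$ is the image in $\Lambda$ of the lattice of vertical divisors on $X$, which is the root lattice used in \cite{PS}. The net is extremal if and only if $R_N$ has rank $7$.

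\begin{lemma} \label{lemma_smooth}
The following are equivalent: $E$ is smooth; the general member of $N$ is smooth; the map $S \to |N|$ is separable. If they fail, then $\chr k=2$ and $N$ is extremal.
\end{lemma}

{\bf Proof:} The fibre of $S \to |N|$ over a general member $Q$ is the set of lines on $Q$ through $p_8$. The quadric $Q$ is irreducible and smooth at $p_8$, so there are two such lines if $Q$ is smooth and one if it is a cone. This shows that the last two conditions are equivalent.

At a smooth point of $\bar S$, the differential of the double cover has rank at least $1$. If the cover is separable, the rank equals $1$ only along a curve. A general line is then transverse to the image of the differential everywhere, so $E$ is smooth. If the cover is inseparable, then $\chr k=2$. In this case $E$ is purely inseparable over a line, so it is not smooth. Moreover twice any Weil divisor on $\bar S$ is a pullback from the plane, so $R_S$ has rank $7$. \QED{Lemma \ref{lemma_smooth}}

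\section{Elliptic nets and root systems}

In this section we classify all elliptic nets in terms of their del Pezzo surfaces. We begin with a standard lemma; compare \cite{Harbourne,Looijenga}.

\begin{lemma} \label{lemma_markings}
Let $S$ be a weak del Pezzo surface of degree $2$.

(a) For any marking $j$, there is $u \in W(R_S)$ such that $uj$ is geometric.

(b) If $j$ is geometric and $C \in |-K_S|$ is integral, then $(S,j)$ is determined up to isomorphism by $C$ and the homomorphism $\alpha \mapsto j(\alpha)|_C$.
\end{lemma}

{\bf Proof:} The group $W$ acts transitively on markings, and is generated by the reflections $s_\alpha$ in the simple roots of (\ref{eq_marking}). So for (a) it is enough to treat $js_\alpha$ with $j$ geometric. If $j(\alpha) \in R_S$, take $u=s_{j(\alpha)}$. Otherwise $j(\alpha)$ is not effective, and we claim that $js_\alpha$ is itself geometric. For $\alpha=e_{i,i+1}$, the two blowups commute and we exchange them. For $\alpha=h_{1238}$, the first three centres lie on a smooth arc but not on a line, and we apply the quadratic transformation based at them.

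For (b), the curve $C$ has degree $1$ on each $(-1)$-curve contracted by $S \to \P^2$. So it maps isomorphically to a cubic, and the centres are smooth points $p_1,\ldots,p_7$ of $C$. The homomorphism determines the classes $p_i-p_1$ and $\ell|_C-3p_1$. It therefore determines the plane embedding and the centres, up to a translation of $C$. \QED{Lemma \ref{lemma_markings}}

Consider pairs $(S,A)$, where $S$ is a weak del Pezzo surface of degree $2$ and $A \subset K_S^\perp$ is a root subsystem of type $A_7$. Call $(S,A)$ and $(S',A')$ {\it equivalent} if some isomorphism $S \to S'$ carries $A$ into the $W(R_{S'})$-orbit of $A'$.

\begin{theorem} \label{thm_main}
The assignment $N \mapsto (S,j(A^0))$ is a bijection from equivalence classes of elliptic nets of quadrics to equivalence classes of pairs $(S,A)$. The net corresponding to $(S,A)$ has Mordell--Weil group $K_S^\perp/\Z R_S$. Its configuration is the image of $R_S$ under any isometry $K_S^\perp \to \Lambda$ taking $A$ to $A^0$.
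\end{theorem}

{\bf Proof:} Throughout we use the fact that composing a marking with an element of $W(R_S)$ does not change its restriction to an integral anticanonical curve.

First we show that the assignment is well defined. Suppose two orderings of the basepoints give $(S,j)$ and $(S',j')$, and let $C$ be a good fibre. By (\ref{eq_restrict}) there is $\sigma \in S_8$ such that $j'$ and $j\sigma$ have the same restriction to $C$. Choose $u \in W(R_S)$ with $uj\sigma$ geometric. Lemma \ref{lemma_markings}(b) gives $(S',j') \cong (S,uj\sigma)$. Under this isomorphism $j'(A^0)$ becomes $uj(A^0)$, as required.

For surjectivity, take a pair $(S,A)$ and a marking $j$ with $j(A^0)=A$. After moving $A$ by $W(R_S)$, we may assume that $j$ is geometric. Restrict $j$ to an integral curve $C \in |-K_S|$, and let $N$ be the net provided by Lemma \ref{lemma_period}(a). By (\ref{eq_restrict}) and Lemma \ref{lemma_markings}(b), the marked surface of $N$ is $(S,j)$.

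For injectivity, suppose $N$ and $N'$ give equivalent pairs. Identifying their surfaces, we have $j'=uj\sigma$, where $u \in W(R_S)$ and $\sigma$ stabilises $A^0$. So $\sigma \in S_8 \times \{\pm1\}$. A general curve $C \in |-K_S|$ is a good fibre of both nets, and their homomorphisms satisfy $\chi'=\chi\sigma$. By Lemma \ref{lemma_period}(a) the nets are equivalent.

The last two statements follow from Theorem \ref{thm_mw}. \QED{Theorem \ref{thm_main}}

From now on we write $S_N$ for the surface of $N$.

\section{Combinatorial classification in every rank}

In this section we list the possible configurations, and show that each one which occurs gives a single irreducible family of nets. The $S_8$-orbits of root subsystems of $\Lambda$ are the same as the $W$-orbits of pairs $(R,A)$ with $A$ of type $A_7$. The type $\{m_1,\ldots,m_n\}$ of such a pair is read from $R \cap A=\sum A_{m_i-1}$.

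\begin{table}[p]
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}[t]{lcll}
\toprule
$R$ & $d$ & $\Lambda/\Z R$ & {\bf Types}\\
\midrule
$0$ & 0 & $\Z^7$ & $\none$\\
\midrule
$A_1$ & 1 & $\Z^6$ & $\none$, 2\\
\midrule
$2A_1$ & 2 & $\Z^5$ & $\none$, 2, 22\\
$A_2$ & 2 & $\Z^5$ & 2, 3\\
\midrule
$3A_1$ & 3 & $\Z^4$ & $\none$, 2, 22, 222\\
$3A_1$ & 2 & $\Z^4$ & $\none$, 22\\
$A_2+A_1$ & 3 & $\Z^4$ & 2, 22, 3, 32\\
$A_3$ & 3 & $\Z^4$ & 22, 3, 4\\
\midrule
$4A_1$ & 3 & $\Z^3$ & $\none$, 2, 22, 222\\
$4A_1$ & 3 & $\Z^3\oplus\Z_2$ & $\none$, 22, 2222\\
$A_2+2A_1$ & 4 & $\Z^3$ & 2, 22, 222, 32, 322\\
$2A_2$ & 4 & $\Z^3$ & 22, 32, 33\\
$A_3+A_1$ & 4 & $\Z^3$ & 22, 222, 3, 32, 42\\
$A_3+A_1$ & 3 & $\Z^3$ & 22, 32, 4\\
$A_4$ & 4 & $\Z^3$ & 32, 4, 5\\
$D_4$ & 4 & $\Z^3$ & 2222, 4\\
\midrule
$5A_1$ & 3 & $\Z^2\oplus\Z_2$ & $\none$, 22, 222, 2222\\
$A_2+3A_1$ & 4 & $\Z^2$ & 2, 222, 322\\
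$2A_2+A_1$ & 5 & $\Z^2$ & 22, 222, 322, 33, 332\\
$A_3+2A_1$ & 4 & $\Z^2$ & 22, 222, 32, 322, 42\\
$A_3+2A_1$ & 4 & $\Z^2\oplus\Z_2$ & 22, 2222, 32, 422\\
$A_3+A_2$ & 5 & $\Z^2$ & 222, 32, 33, 43\\
$A_4+A_1$ & 5 & $\Z^2$ & 32, 322, 42, 52\\
$A_5$ & 5 & $\Z^2$ & 33, 42, 6\\
$A_5$ & 4 & $\Z^2$ & 33, 5\\
$D_4+A_1$ & 4 & $\Z^2$ & 2222, 4, 42\\
$D_5$ & 5 & $\Z^2$ & 422, 5\\
\bottomrule
\end{tabular}
\quad
\begin{tabular}[t]{lcll}
\toprule
$R$ & $d$ & $\Lambda/\Z R$ & {\bf Types}\\
\midrule
$6A_1$ & 3 & $\Z\oplus\Z_2^2$ & $\none$, 222, 2222\\
$3A_2$ & 6 & $\Z\oplus\Z_3$ & 222, 332\\
$A_3+3A_1$ & 4 & $\Z\oplus\Z_2$ & 22, 2222, 322, 422\\
$A_3+A_2+A_1$ & 5 & $\Z$ & 222, 322, 332, 43\\
$2A_3$ & 5 & $\Z\oplus\Z_2$ & 2222, 33, 44\\
$A_4+A_2$ & 6 & $\Z$ & 322, 43, 53\\
$A_5+A_1$ & 5 & $\Z$ & 33, 332, 52\\
$A_5+A_1$ & 5 & $\Z\oplus\Z_2$ & 33, 422, 62\\
$A_6$ & 6 & $\Z$ & 43, 7\\
$D_4+2A_1$ & 4 & $\Z\oplus\Z_2$ & 2222, 42, 422\\
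$D_5+A_1$ & 5 & $\Z$ & 422, 52\\
$D_6$ & 5 & $\Z$ & 44, 6\\
$E_6$ & 6 & $\Z$ & 62\\
\midrule
$7A_1$ & 3 & $\Z_2^3$ & $\none$, 2222\\
$2A_3+A_1$ & 5 & $\Z_4$ & 2222, 332, 44\\
$A_5+A_2$ & 6 & $\Z_3$ & 332, 53\\
$A_7$ & 6 & $\Z_2$ & 44, 8\\
$D_4+3A_1$ & 4 & $\Z_2^2$ & 2222, 422\\
$D_6+A_1$ & 5 & $\Z_2$ & 44, 62\\
$E_7$ & 6 & $0$ & 8\\
\bottomrule
\end{tabular}
\caption{Configurations of elliptic nets. Types are written without their parts equal to $1$, so that 32 means $\{3,2,1,1,1\}$ and $\none$ means eight distinct basepoints. The number $d$ is the dimension of the span of $R$ in $\Lambda/2\Lambda^*$. In characteristic $2$ the row $6A_1$ is to be omitted, and otherwise the row $7A_1$.}
\label{table_all}
\end{center}
\end{table}

\begin{lemma} \label{lemma_enumeration}
There are $137$ orbits of pairs $(R,A)$, one for each type in each row of Table \ref{table_all}.
\end{lemma}

{\bf Proof:} The rows are the $47$ conjugacy classes of subsystems of $E_7$ \cite[Table 11]{Dynkin}. The second and third columns are computed from their simple roots. We must justify the last column.

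We use the usual description of $E_7$ modulo $2$; see \cite{DO}. The space $V=\Lambda/2\Lambda^*$ is symplectic of dimension $6$ over $\F_2$, and $W/\{\pm1\}=\operatorname{Sp}(V)$. The pairs $\pm\alpha$ of roots correspond to the nonzero vectors. By a {\it form} we mean a quadratic form whose polarisation is the given pairing. The subsystems of type $A_7$ are the sets $\{\alpha: \theta(\alpha)=1\}$, where $\theta$ runs through the $36$ forms on $V$ of Arf invariant $0$. Define the {\it sign} of a form on any space to be the sign of $\sum_v (-1)^{\theta(v)}$. It is $0$ if $\theta$ is nonzero on the radical, and otherwise it is $+$ or $-$ according as the Arf invariant is $0$ or $1$. Signs multiply in orthogonal sums.

Let $U \subset V$ be the span of $R$, so that $d=\dim U$. By Witt's extension theorem, the orbit of $(R,A)$ is determined by the isomorphism class of $(U,R,\theta|_U)$. Given one extension $\theta$ of a form on $U$, the others are $\theta+\left<\cdot,v\right>$ with $v \in U^\perp$, and their Arf invariants are $\operatorname{Arf}(\theta)+\theta(v)$. These are all equal to $1$ only if $\theta$ vanishes on $U^\perp$, which forces $U^\perp \subset U$. We obtain the following rule:

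\begin{quote}
A form on $\Z R/2\Z R$ comes from some $A$ if and only if it vanishes on the kernel of $\Z R/2\Z R \to U$ and, when $U^\perp \subset U$, its sign is not $-$.
\end{quote}

It remains to describe the forms and the kernel. The function $\alpha \mapsto \theta(\alpha)+1$ identifies forms on $\Z R/2\Z R$ with $\Z_2$-gradings of $R$. The even part is $R \cap A$, so it must be a sum of systems $A_{m-1}$. We label each component of $R$ by the numbers $m \geq 2$ which occur in it. Up to the Weyl group, gradings of $A_n$ correspond to decompositions $n+1=a+b$ with $a \geq b \geq 0$. The label consists of those of $a,b$ which are at least $2$, and the sign is that of $\cos(\pi(a-b)/4)$. For the other components the possibilities are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
& $D_4$ & $D_5$ & $D_6$ & $E_6$ & $E_7$\\
\hline
sign $+$ & 2222 & 422 & 44 & 62 & 8\\
sign $0$ & 4 & 5 & 6 & &
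\end{tabular}
\end{center}
Each label is a single Weyl orbit, except that the label 4 on $D_4$ gives three orbits and the label 6 on $D_6$ gives two. These orbits are permuted by diagram automorphisms, and are distinguished by the nonzero radical vector on which $\theta$ vanishes.

The kernel lies in the radical of $\Z R/2\Z R$. Each component $A_n$ with $n$ odd, $D_5$ or $E_7$ contributes one dimension to this radical, and each $D_4$ or $D_6$ contributes two. The kernel has dimension $\operatorname{rank} R-d$, and contains no root and no sum of two orthogonal roots. These facts determine it up to automorphisms of $R$, except for $4A_1$, $A_3+2A_1$ and $A_5+A_1$. In each of those cases it is generated by a sum of three orthogonal roots when $\Lambda/\Z R$ is torsion-free, and of four otherwise.

Applying the rule to each row gives the last column. For example, let $R=A_3+2A_1$ with torsion, so that $U^\perp \subset U$. Let $v$ be the radical vector of $A_3$, and $\alpha,\beta$ the roots of $2A_1$. The kernel is spanned by $v+\alpha+\beta$. The label 22 has $\theta(v)=0$ and sign $+$, and gives the types 22 and 2222. The label 3 has $\theta(v)=1$, and gives 32. The label 4 has $\theta(v)=0$ and sign $-$, so it gives only 422.

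For $R$ of rank $0,1,\ldots,7$ the totals are $1$, $2$, $5$, $13$, $28$, $39$, $35$, $14$. \QED{Lemma \ref{lemma_enumeration}}

In rank $7$ we also need the orbits under the smaller group $W(R)$.

\begin{lemma} \label{lemma_orbits}
Let $R$ have rank $7$. The subsystems $A$ for which $(R,A)$ has a given type form one $W(R)$-orbit, except possibly for $D_4+3A_1$ with type $\{4,2,2\}$ and $7A_1$ with type $\{2,2,2,2\}$.
\end{lemma}

{\bf Proof:} Outside these two cases the type determines the label of each component, and the labels determine $\theta|_U$ up to $W(R)$. Here we use that only one of the two orbits with label 6 on $D_6$ vanishes on the kernel. So suppose $\theta \neq \theta'$ have Arf invariant $0$ and agree on $U$. Then $\theta'=\theta+\left<\cdot,\alpha\right>$ for a root $\alpha \in U^\perp$ with $\theta(\alpha)=0$; that is, $\theta'=\theta \circ s_\alpha$. The root $\alpha$ has even product with every root of $R$, and cannot be orthogonal to them all. Hence $\alpha \in R$. \QED{Lemma \ref{lemma_orbits}}

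\begin{theorem} \label{thm_families}
The configurations of elliptic nets are exactly those of Table \ref{table_all}, omitting $6A_1$ if $\chr k=2$ and $7A_1$ if $\chr k \neq 2$. There are $134$ in the first case and $135$ in the second. The nets with a given configuration form an irreducible constructible subset of the Grassmannian of nets. If their Mordell--Weil rank $r$ is positive, this subset has dimension $14+r$.
\end{theorem}

{\bf Proof:} If $\chr k \neq 2$ then $E$ is smooth, by Lemma \ref{lemma_smooth}. So $\Pic^0 E$ cannot contain $\Z_2^3$, and $7A_1$ does not occur. If $\chr k=2$ and $r>0$ then again $E$ is smooth. So $\Pic^0 E$ cannot contain $\Z_2^2$, and $6A_1$ does not occur. For $r=0$, existence and irreducibility will be proved with Theorem \ref{thm_forms}.

Fix any of the remaining subsystems $R \subset \Lambda$, and write $\Lambda/\Z R=\Z^r \oplus G$ with $r>0$. Then $G$ is $0$, $\Z_2$ or $\Z_3$, or else $G=\Z_2^2$ and $\chr k \neq 2$. There is a family of elliptic curves $C$ with embeddings $G \to C(k)$, over an irreducible curve, in which every isomorphism class occurs and does so finitely often. This is the irreducibility of the corresponding modular curves, or of the Igusa curves when $|G|=\chr k$ \cite{KM}. The $r$-fold fibre power of this family is irreducible of dimension $1+r$. It parametrises the pairs $(C,\chi)$ for which $\chi$ kills $R$ and is injective on $G$. A root outside $R$ is nonzero in $\Lambda/\Z R$, so it is killed only along a proper closed subset. Remove these subsets.

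Now apply Lemma \ref{lemma_period}(a), with $p_8$ the origin, and choose a basis of $H^0(L)$ up to scalars. We get an irreducible variety $M$ of dimension $16+r$, parametrising nets with $R_N=R$ together with a smooth fibre. Conversely, suppose $R_N=R$. The general fibre of $N$ is smooth, and by Theorem \ref{thm_mw} its homomorphism $\chi$ is injective on $G$. So $N$ occurs in $M$ together with its general fibre. Each pair of a net and a fibre occurs finitely often. Hence $M$ maps onto the required set of nets with $2$-dimensional fibres. \QED{Theorem \ref{thm_families}}

\begin{corollary}
In each characteristic, exactly $17$ groups occur as Mordell--Weil groups of elliptic nets. They are $\Z^r$ for $0 \leq r \leq 7$, $\Z^r \oplus \Z_2$ for $0 \leq r \leq 3$, $\Z_3$, $\Z \oplus \Z_3$, $\Z_4$, $\Z_2^2$, and one more. The last is $\Z_2^3$ in characteristic $2$, and $\Z \oplus \Z_2^2$ otherwise. \quad $\square$
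\end{corollary}

\section{Standard forms in every characteristic}

In this section we find equations for all extremal nets. Thanks to Theorem \ref{thm_main}, only one configuration for each root system has to be treated by hand.

\begin{theorem} \label{thm_forms}
Every extremal net is equivalent to exactly one of the nets in Table \ref{table_extremal} permitted by $\chr k$. Each of these nets is extremal, with the stated root system, group and type. Thus there are $18$ extremal nets if $\chr k=2$, there are $13$ if $\chr k=3$, and there are $12$ otherwise. They have respectively $10$, $7$ and $6$ different surfaces $S_N$.
\end{theorem}

{\bf Proof:} We first check the entries of the table. At each basepoint, two of the equations have independent differentials. Solving these and substituting in the third gives the stated multiplicity. Consider the reducible generators, together with $z(y-x)$ in rows 17 and 18, and the quadrics $l(l+w)$ in row 19, where $l$ is a nonzero $\F_2$-combination of $x,y,z$. By Lemma \ref{lemma_period}(b), these and the multiple basepoints give roots which generate the stated system.

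If $R_N$ were strictly larger, it would have a component of type $D$ or $E$, and it would share its type with another configuration of rank $7$. By Table \ref{table_all} it would be the configuration of row 1, 7 or 17, so $N$ would contain a double plane. The other rows with these types are 5, 6, 13, 15 and 18. In each of them some reduced generator is singular at a basepoint, so there is no double plane.

We now derive the standard forms for seven configurations. The distinct basepoints are called $a,b,c,d$. The notation $D\,|\,D'$ stands for a member of $N$ whose two planes cut $D$ and $D'$ on $B$. The members listed in each case are those of the corresponding row of the table. They are present in any net with the same root system and type, by Lemmas \ref{lemma_period} and \ref{lemma_enumeration}. We use repeatedly that $B$ contains no line, and that every member of $N$ is tangent to the tangent line of $B$ at a multiple basepoint.

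In characteristic $2$, the singular members of $\sum \lambda_iQ_i$ are defined by the Pfaffian $q_{xy}q_{zw}+q_{xz}q_{yw}+q_{xw}q_{yz}$ of the coefficients. This conic in $|N|$ is an invariant of the net.

\begin{enumerate}
\item {\it $E_7$, type $\{8\}$.} There is a double plane $Q_1=z^2$, cutting $4a$. The net restricts on this plane to a pencil of conics with base scheme $4a$. A conic of the pencil which is smooth at $a$ is irreducible, since a line missing $a$ would contain another basepoint. On that conic, $4a$ is cut by the double tangent line. So we may take $a=[1,0,0,0]$ and
\[
Q_2=w^2+zl, \qquad Q_3=xw+y^2+zm,
\]
with $l,m$ linear in $x,y,w$. We work modulo $z^2$. Since $Q_2$ is smooth at $a$, we can scale $z$ so that $l=x+\alpha y+\delta w$. Write $m=\beta x+\gamma y+\eta w$.

The substitution $y \mapsto y+sw$, $x \mapsto x-2sy+tw$ adds $(s^2+t)w^2$ to $xw+y^2$. Subtracting $(s^2+t)Q_2$ from $Q_3$ restores the shape of the equations, with
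\[
l=x+(\alpha-2s)y+(\delta+s\alpha+t)w.
\]

Suppose $\chr k \neq 2$. Then we can make $l=x$. Next substitute $w \mapsto w+sz$, $x \mapsto x-2sw$, with a new $s$, and add $2sQ_2$ to $Q_3$. This preserves $Q_2$ and replaces $\beta$ by $\beta+3s$. So we can make $\beta=0$ unless $\chr k=3$. Adding multiples of $z$ to $y$ and $x$ then removes $\gamma$ and $\eta$.

Suppose $\chr k=2$, and take $t=\delta+s\alpha$. Then $l=x+\alpha y$, and $\gamma$ is replaced by $\gamma+\alpha(s^2+s\alpha+\delta)$. If $\alpha \neq 0$, we choose $s$ to make this zero. Adding multiples of $z$ to $w$ and $x$ removes $\beta$ and $\eta$.

In all cases at most one of $\alpha,\beta,\gamma$ is now nonzero. The scaling $(x,y,z,w) \mapsto (t^2x,ty,t^{-2}z,w)$ multiplies them by $t^{-1},t^{-2},t^{-3}$. So we reach one of rows 1--4.

In characteristic $2$ the Pfaffian is $\lambda_3(\alpha\lambda_2+\gamma\lambda_3)$, which distinguishes rows 1, 3 and 4. In characteristic $3$ the discriminant is
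\[
\lambda_3\left(\lambda_1\lambda_3^2+\lambda_2(\lambda_2+\beta\lambda_3)^2\right).
\]
Every smooth point of its cubic component is a flex if and only if $\beta=0$. This distinguishes rows 1 and 2.

\item {\it $A_7$, type $\{4,4\}$.} There is a member $Q_1=zw$ of shape $3a+b\,|\,a+3b$. The members containing the line $z=w=0$ form a pencil, spanned by $Q_1$ and some $Q_2=zl+wm$. The product $wm$ vanishes on $3a$, and $w$ does not vanish on $2a$, so $m$ vanishes on $2a$. Also $m$ is not a multiple of $z$, since $B$ is finite. Hence $m=z=0$ is the tangent line at $a$, which does not contain $b$. Similarly $l=w=0$ is the tangent line at $b$. We can therefore take $x=l$ and $y=m$ as coordinates.

The tangency conditions now give $Q_3=\delta xy+\alpha xz+\beta z^2+\gamma w^2$, modulo $Q_1$ and $Q_2$. Finiteness of $B$ gives $\delta\beta\gamma \neq 0$. Adding a multiple of $z$ to $y$ removes $\alpha$ and preserves the pencil. Scaling gives row 5.

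\item {\it $D_6+A_1$, type $\{4,4\}$.} There are members $4a\,|\,4b$ and $2a+2b\,|\,2a+2b$. We take them to be $yx$ and $z^2$, with $a$ and $b$ the first two coordinate points. The tangent lines are $y=z=0$ and $x=z=0$. So we may take $Q_3=\alpha xz+\beta yz+\gamma zw+\delta w^2$. Here $\alpha\beta \neq 0$ because $Q_3$ is smooth at $a$ and $b$, and $\delta \neq 0$ because $B$ is finite. If $\chr k \neq 2$, completing the square removes $\gamma$. Scaling gives row 7 or row 8. In characteristic $2$ the Pfaffian $\gamma\lambda_1\lambda_3$ distinguishes them.

\item {\it $A_5+A_2$, type $\{3,3,2\}$.} There are members $3a+c\,|\,3b+c$ and $2a+2b\,|\,a+b+2c$. Evaluating at $a,b,c$ shows that the four planes are independent, so we call these members $yx$ and $zw$. The tangent lines at $a$ and $b$ are as in the previous case, and $c=[0,0,1,0]$. So we may take $Q_3=\alpha xz+\beta yz+\gamma w^2$. Finiteness of $B$ gives $\alpha\beta\gamma \neq 0$, and scaling gives row 11.

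\item {\it $2A_3+A_1$, type $\{2,2,2,2\}$.} There are members $2a+c+d\,|\,2b+c+d$ and $a+b+2c\,|\,a+b+2d$. Each of the four planes misses a different basepoint. So these members are $xy$ and $zw$, and the basepoints are the coordinate points. The third member $2a+2b\,|\,2c+2d$ is $(\alpha z+\beta w)(\gamma x+\delta y)$, with nonzero coefficients. Scaling gives row 13.

\item {\it $D_4+3A_1$, type $\{4,2,2\}$.} There are members $4a\,|\,2b+2c$ and $2a+2c\,|\,2a+2b$. Let $x,y,z$ cut $2b+2c$, $2a+2c$, $2a+2b$ respectively, and let $w$ vanish at $a,b,c$. These are coordinates. The plane cutting $4a$ contains the tangent line $y=z=0$ but neither $b$ nor $c$, so after scaling it is $y+z$. The three tangency conditions give $Q_3=\alpha xz+\beta w^2$, modulo $x(y+z)$ and $yz$. Smoothness of $Q_3$ at $a$ gives $\alpha \neq 0$, and finiteness of $B$ gives $\beta \neq 0$. We obtain row 16.

\item {\it $7A_1$, type $\{2,2,2,2\}$.} Here $\chr k=2$. There are three members, of shape $2a+2b\,|\,2c+2d$ and its permutations. So the four tangent lines are coplanar in pairs. No three are coplanar, since a plane meets $B$ in length at most $4$. Hence they pass through one point, say $[0,0,0,1]$, and the three members span the pencil $\left<x(y+z),y(z+x)\right>$ of cones containing them. The vertex is not a basepoint, since two members are singular there.

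So $Q_3=w^2+wl+q$, where $l$ and $q$ are forms in $x,y,z$. Its restriction to each of the four lines is a square, which forces $l=0$. We absorb the square terms of $q$ into $w^2$, and reduce modulo the pencil to $q=\alpha xy$. There is no double plane, so $\alpha \neq 0$. We obtain row 18.
\end{enumerate}

By Theorem \ref{thm_main}, each surface with root system $R$ comes from a net with any prescribed configuration in the row of $R$ in Table \ref{table_all}. That net is unique whenever Lemma \ref{lemma_orbits} applies. Cases 1--7 therefore count the surfaces. For $E_7$ there are three in characteristic $2$ and two in characteristic $3$. For $D_6+A_1$ there are two in characteristic $2$. In every other case that occurs, there is one. The totals are $10$, $7$ and $6$.

Lemma \ref{lemma_orbits} applies to each of the seven remaining configurations, so each has exactly one net for each surface. Rows 6, 9, 10, 12, 14, 15, 17 and 19 supply the right number, because in characteristic $2$ rows 9 and 10 have Pfaffians $0$ and $\lambda_2\lambda_3$. So the table is complete and has no repetitions.

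Finally, the rows with a common configuration lie in one irreducible family with that configuration, obtained by giving the extra monomials arbitrary coefficients. This finishes the proof of Theorem \ref{thm_families} as well. \QED{Theorem \ref{thm_forms}}

{\bf Remark:} The configurations of rows 17 and 18 are absent from \cite[Theorem 4.1]{PS}. The proof there rules out a pencil containing three plane pairs on the grounds that two of them share a singular point. That is a contradiction only when the point is a basepoint. In rows 17 and 18 the point is $[0,0,0,1]$, which is not one.

\section{Elliptic fibrations and del Pezzo surfaces}

In this section we pass from the classification of nets to that of the threefolds themselves. Call $f: X \to \P^2$ {\it half-anticanonical} if $X$ is a smooth projective threefold, $f$ is an elliptic fibration, and $-K_X=f^*\O(2)$.

\begin{lemma} \label{lemma_small}
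Two threefolds with half-anticanonical fibrations are isomorphic in codimension $1$ if and only if their generic fibres are isomorphic, after a projective transformation of $\P^2$.
\end{lemma}

{\bf Proof:} An isomorphism in codimension $1$ preserves the system $|-K_X|$, which defines $f$ followed by the Veronese embedding. This gives one direction. Conversely, let $Z$ be the normalised graph of a birational map over $\P^2$. The two canonical classes have the same pullback to $Z$, so the two relative canonical divisors are linearly equivalent. They are effective and exceptional, hence equal. Their supports are the full exceptional divisors of the two projections, so the map is an isomorphism in codimension $1$. \QED{Lemma \ref{lemma_small}}

\begin{theorem} \label{thm_torelli}
Let $N$ and $N'$ be elliptic nets.

(a) $X_N$ and $X_{N'}$ are isomorphic if and only if $N$ and $N'$ are equivalent.

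(b) $X_N$ and $X_{N'}$ are isomorphic in codimension $1$ if and only if $S_N \cong S_{N'}$.
\end{theorem}

{\bf Proof:} Call a divisor $D \cong \P^2$ with normal bundle $\O(-1)$ an {\it exceptional plane}. Distinct exceptional planes $D,D'$ in a smooth threefold are disjoint, since $D$ would have both positive and negative degree on a curve in $D \cap D'$.

Let $D$ be an exceptional plane in a threefold obtained from $\P^3$ by point blowups, and undo the blowups one at a time. At each step $D$ is either contracted or disjoint from the contracted plane. It is eventually contracted, since $\P^3$ has no exceptional plane. So the blowups can be reordered to make $D$ the last exceptional divisor. By induction, any two presentations of $X_N$ as an iterated point blowup of $\P^3$ give the same morphism to $\P^3$, up to a projective transformation. The net is the image of $|-\frac12 K_X|$, so (a) follows.

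We turn to (b). The curve $E$ is the generic anticanonical curve of $S_N$. So by Lemma \ref{lemma_small} we need only recover $S_N$ from the curve $E$ over $K$.

Suppose first that $E$ is smooth. Let $\kappa$ be the function field of the dual plane $|N|$, and $\kappa^s$ its separable closure. Let $Q$ be the generic member of $N$, and $L \subset \P^2_\kappa$ the corresponding generic line. The curve $\tilde E=E \otimes_K \kappa^s(L)$ depends only on $E$, and $\operatorname{Gal}(\kappa^s/\kappa)$ acts on $\Pic \tilde E$. This curve is the generic member of a pencil on $Q_{\kappa^s}$, which is isomorphic to $\P^1 \times \P^1$ by Lemma \ref{lemma_smooth}. Hence $\Pic \tilde E$ is generated by the basepoints, which are Galois invariant, and by the two rulings.

The rulings give different classes on $\tilde E$, since otherwise the two projections would differ by an automorphism of $\P^1$ and could not embed $\tilde E$. So the kernel of the Galois action is the subgroup preserving each ruling. Its fixed field is the field of definition of a line on $Q$ through $p_8$, namely $k(S_N)$. Thus $E$ determines $k(S_N)/\kappa$. The surface $\bar S$ is the normalisation of $|N|$ in this field, and $S_N$ is its minimal resolution.

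If $E$ is not smooth, then $\chr k=2$, the net is extremal, and its Pfaffian vanishes. So it is one of rows 1, 7, 9, 16, 17, 18, 19 of Table \ref{table_extremal}. By the proof of Theorem \ref{thm_forms}, these have one surface for each of the systems $E_7$, $D_6+A_1$, $D_4+3A_1$, $7A_1$. The groups $\Pic^0 E$ have orders $1$, $2$, $4$, $8$, so again $E$ determines $S_N$. \QED{Theorem \ref{thm_torelli}}

{\bf Remark:} If $\chr k \neq 2$, the rulings of $Q$ are defined over $\kappa(\sqrt{\det Q})$. The branch curve of $\bar S$ is a reduced quartic, so it must be the discriminant of $N$. Together with $R_N \cong R_S$, this extends to odd characteristic the descriptions of the discriminant in \cite{HPZ,Lutz}.

\section{Threefolds of maximal Picard number} \label{section_intrinsic}

In this section we drop the assumption that $X$ comes from a net. We use three known results, each valid in all characteristics.

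\begin{itemize}
\item A smooth projective threefold $Y$ with $K_Y$ not nef has an extremal contraction of one of the following kinds \cite{Mori,Kollar}: the inverse of a point blowup of a smooth threefold; another birational contraction, which contracts a curve of degree $1$ against $-K_Y$; a flat conic bundle over a smooth surface; a fibration over a smooth curve, with $\rho(Y)=2$; or the map to a point, with $Y$ Fano and $\rho(Y)=1$.
\item A smooth Fano threefold with $-K_Y=2H$ and $H^3 \geq 8$ is $\P^3$ \cite{Iskovskikh,Megyesi,Tanaka}.
\item An integral projective surface with an ample line bundle $H$, such that $H^2=2$ and $h^0(H) \geq 4$, is embedded by $|H|$ as a quadric in $\P^3$. This is a case of Fujita's classification of varieties of $\Delta$-genus $0$ \cite{Fujita}.
\end{itemize}

\begin{theorem} \label{thm_intrinsic}
Let $f: X \to \P^2$ be a half-anticanonical fibration with $\rho(X) \geq 9$. Then one of the following holds.

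(a) $\rho(X)=9$, and $X$ is isomorphic in codimension $1$ to $X_N$ for an elliptic net $N$ of quadrics.

(b) $\rho(X)=11$, the map $f$ has a $2$-dimensional fibre, and $f$ is birational to the pullback of a rational elliptic surface along a linear projection $\P^2 \dashrightarrow \P^1$.
\end{theorem}

{\bf Proof:} Contract exceptional planes for as long as the first kind of extremal contraction is available. After $s$ steps we reach a smooth threefold $Y$ with $\rho(Y)=\rho(X)-s$. The class $F=f^*\O(1)$ has the form $H-e_1-\cdots-e_s$, where $-K_Y=2H$. So $H^3=s$.

The system $|F|$ gives a net $N \subset H^0(Y,H)$. At every stage the net has finite base locus. It therefore cuts at least a pencil of lines on the plane about to be contracted. So after the contraction, two members have independent differentials at the new basepoint. It follows that the base scheme of $N$ on $Y$ is curvilinear, of length $H^3=s$. The generic curve of $N$ is then regular, and so is the generic fibre $E$ of $f$.

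Since $-K_Y$ is effective, nonzero and divisible by $2$, the threefold $Y$ has an extremal contraction which is not birational. There are three cases.

\begin{enumerate}
\item {\it $Y$ is Fano with $\rho(Y)=1$.} Then $s \geq 8$, so $Y=\P^3$ and $N$ is a net of quadrics. Hence (a) holds.

\item {\it $Y$ is a conic bundle over a surface $T$.} The class $H$ has degree $1$ on the fibres, so they are all smooth, and $Y=\P(\mathcal E)$ with $H$ tautological. From $-K_Y=2H$ we get $\det \mathcal E=-K_T$. Lemma \ref{lemma_projection} gives a surface $S$ with $\rho(S)=\rho(X)-1 \geq 8$, and a map $\bigwedge^2N \to H^0(-K_S)$ defining a free system. Its general member is irreducible, because $E$ is geometrically irreducible.

Suppose this map is injective. The image of $S \to \P^2$ cannot be a curve, since it would have degree at least $2$ and the general member would be disconnected. So $S$ is a weak del Pezzo surface. Its degree $10-\rho(S)$ is at most $2$, and $h^0(-K_S) \geq 3$, so the degree is $2$. By Theorem \ref{thm_main}, the curve $E$ is the generic curve of a net of quadrics. Lemma \ref{lemma_small} gives (a).

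Otherwise $\sigma \wedge \tau=0$ for some pencil $\left<\sigma,\tau\right>$ in $N$. The base locus of this pencil dominates $T$, so $f$ has a $2$-dimensional fibre. The free system on $S$ is now a pencil, and $E$ is the pullback of its generic member along a linear projection. The surface $S$ has Kodaira dimension $-\infty$, with $K_S^2=0$ and $\rho(S)>2$. So it is rational, and $\rho(S)=10$. Hence (b) holds.

\item {\it There is a fibration $\pi: Y \to \Gamma$ over a curve, and $\rho(Y)=2$.} Then $s \geq 7$, and we derive a contradiction.

We first show that the fibres are quadrics. A general fibre $G$ is integral, because the base is a curve \cite[Corollary 7.3]{Badescu}. It misses the basepoints, and $H|_G$ is ample. So $f$ induces a finite flat map $g: G \to \P^2$, of degree $n$ say. An exceptional plane in $X$ is a section of $f$, so $df$ has generic rank $2$, and therefore $dg \neq 0$. The preimage $D$ of a general line is thus generically reduced. It is irreducible by Bertini's theorem and is Cohen--Macaulay, so it is integral. Adjunction gives $\chi(\O_D)=n/2$, so $n=2$. From $\omega_G=g^*\O(-2)$ we get $g_*\O_G=\O \oplus \O(-1)$. Hence $h^0(G,H)=4$, and $G$ is a quadric.

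By Tsen's theorem $\pi$ has a section. Every fibre is irreducible because $\rho(Y)=2$, so every fibre is integral. By semicontinuity and Fujita's theorem, every fibre is a quadric. So $Y$ is a divisor of class $2H+mG$ in $\P(\pi_*\O(H))$, where the bundle has rank $4$ and some degree $e$. Put $c=2-2g(\Gamma) \leq 2$. Adjunction gives $e+m=c$, and $s=H^3=2e+m$.

The determinant of the polar form of the fibres is a section of a line bundle on $\Gamma$ of degree
\[
\delta=2e+4m=6c-2s<0.
\]
So it vanishes identically, and every fibre is a cone over a smooth conic. The $\Q_\ell$-cohomology of such a cone has basis $1,H,H^2$. Hence $Y$ has Euler characteristic $3c$. On the other hand, the total Chern class of $Y$ is
\[
\frac{(1+cG)\left((1+H)^4-eG(1+H)^3\right)}{1+2H+mG},
\]
which gives $c_3(Y)=4c-\delta$. Therefore $\delta=c$, and $2s=5c \leq 10$. This contradicts $s \geq 7$. \QED{Theorem \ref{thm_intrinsic}}
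\end{enumerate}

So $9$ is the largest Picard number of a flat half-anticanonical fibration. Combining Theorems \ref{thm_main}, \ref{thm_forms}, \ref{thm_torelli} and \ref{thm_intrinsic}, we obtain a classification whose statement does not mention nets.

\begin{corollary}
Up to isomorphism in codimension $1$, threefolds of Picard number $9$ with a half-anticanonical fibration correspond bijectively to weak del Pezzo surfaces of degree $2$. They are all rational. The number of extremal ones is $10$ in characteristic $2$, is $7$ in characteristic $3$, and is $6$ otherwise. \quad $\square$
\end{corollary}

\end{document}
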